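\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,tikz-cd,microtype}
\usepackage[top=3.5cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Fiberwise criteria by counting dimensions]{Fiberwise criteria for Fourier--Mukai equivalences by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

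\begin{document}

\begin{abstract}
We give a short proof that full faithfulness and equivalence of an integral transform with relatively perfect kernel can be checked on closed fibers.
This is a theorem of Guisado Villalgordo--Lank--Manali Rahul--Pavic, whose proof follows units and counits through base change using Grothendieck duality and mates.
We replace that step by the fact that an injective linear map between vector spaces of the same finite dimension is bijective.
The argument works over any Noetherian scheme and for any Noetherian base change.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $Y_1$ and $Y_2$ be proper and flat over a Noetherian scheme $S$, and let $p_i\colon Y_1\times_S Y_2\to Y_i$ be the projections.
A complex $K$ on $Y_1\times_S Y_2$ defines the \textbf{integral transform}
\[
\Phi\colon \Dqc(Y_1)\to \Dqc(Y_2),\qquad E\mapsto p_{2\ast}(K\otimes p_1^\ast E).
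\]
Here and below, pullbacks, pushforwards, and tensor products are derived.
For a morphism $T\to S$, the pullback of $K$ defines a transform $\Phi_T$ between the schemes $Y_i\times_S T$.
We write $\Phi_k$ when $T$ is the spectrum of a field $k$, and call $\Phi_{\kappa(s)}$ the \textbf{fiber} of $\Phi$ at $s\in S$.

It is easy to see that pullback and pushforward intertwine $\Phi$ with its fibers up to natural isomorphism.
It takes much more work to show that these isomorphisms respect units and counits.
This suggests the following.

\begin{question}
Are the natural isomorphisms alone, without any compatibility, enough to compare $\Phi$ with its fibers?
\end{question}

\subsection{Background}

The case of field extensions for smooth projective varieties goes back to Orlov \cite[Lemma 2.12]{Orl02}.
A fiberwise criterion allowing singularities was stated by Hern\'andez Ruip\'erez--L\'opez Mart\'in--Sancho de Salas \cite[Proposition 2.15]{HLS09}.
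Guisado Villalgordo--Lank--Manali Rahul--Pavic observed that its proof assumes a compatibility of the kind above.
They supplied it, and obtained the criterion over separated Noetherian schemes \cite[Theorems 1.2 and 6.11]{GLMP25}.
Their proof computes the kernels of both adjoints by Grothendieck duality, proves a base change theorem for these kernels, and then applies the calculus of mates.

Guisado Villalgordo--Lank \cite{GL26} extend the criterion to Noetherian algebraic spaces and arbitrary Noetherian base change, again by duality and mates.
They also prove openness results and compare their approach with higher-categorical ones.
For perfect kernels on stacks, see \cite{BS20} and \cite[Proposition 5.7]{HP24}.
For fppf descent with relatively perfect kernels, see \cite[\S 1]{CO26}.
A related fiberwise statement is \cite[Theorem 5.7]{Kru26}.

\subsection{Results}

As in \cite{GLMP25}, a kernel $K\in \Db(Y_1\times_S Y_2)$ is \textbf{relatively perfect over $Y_i$} if $p_{i\ast}(K\otimes P)$ is perfect for every perfect complex $P$ on $Y_1\times_S Y_2$.
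When this holds for $i=1,2$, the functor $\Phi$ and its Noetherian base changes preserve $\Db$.
See \S\ref{sec:relative}.

\subsubsection{Fiberwise criteria}

The answer to the question is yes, and it gives a short proof of the following.

\begin{theorem}\label{introthm}
Let $Y_1$ and $Y_2$ be proper and flat over a Noetherian scheme $S$, and let $K\in\Db(Y_1\times_S Y_2)$ be relatively perfect over both factors.
Then $\Phi$ is fully faithful (resp.\ an equivalence) on $\Db$ exactly when $\Phi_{\kappa(s)}$ is so for all closed points $s\in S$.
\end{theorem}

This is part of Theorem \ref{thm:fiberwise}, which recovers all five conditions of \cite[Theorem 6.11]{GLMP25}.
We need neither that $S$ is separated nor that base changes are affine.
This extra generality is already in \cite{GL26}, so our contribution is the proof.
We do not treat algebraic spaces.

\subsubsection{Applications}

The consequences drawn in \cite{GLMP25} follow as before.
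For instance, both properties are insensitive to extension of a ground field (Corollary \ref{cor:fields}), and over a local ring they are decided by the special fiber.

\subsubsection{Methods}

The main step is Lemma \ref{lem:count}.
Full faithfulness of $\Phi$ and of $\Phi_k$ is measured by two maps between $\Hom$ groups.
Their sources are isomorphic finite-dimensional vector spaces, and their targets are also isomorphic.
We never ask whether the resulting square commutes.
If one functor is fully faithful, then all four spaces have the same dimension, so it is enough to show that the other map is injective.
Injectivity only concerns whether certain morphisms vanish, and this is preserved by \emph{any} natural isomorphism of functors.
We are not aware of an earlier use of this count for the present problem.

As a result, nothing corresponding to \cite[\S 4, Lemma 5.2, Lemma 6.2, Proposition 6.5]{GLMP25} is needed, and neither are enhancements.
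The only adjoint of $\Phi$ that appears is a left adjoint on perfect complexes, which comes from the projection formula and is never base changed.
The supporting lemmas are variants of known results.
We credit them where they occur and prove them from the general facts listed in \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

All schemes are Noetherian.
For a scheme $X$, we write $\Dqc(X)$ for the derived category of complexes of $\mathcal{O}_X$-modules with quasi-coherent cohomology.
It contains the full subcategories $\Perf(X)\subseteq\Db(X)$ of perfect complexes and of complexes with bounded coherent cohomology.
The dual of a perfect complex $P$ is $P^\vee$.
For a functor $F$, we denote the induced map on morphisms by
\[
F_{A,B}\colon \Hom(A,B)\to\Hom(FA,FB).
\]

\subsection{Generation}

A \textbf{perfect generator} on $X$ is a perfect complex $G$ such that every nonzero $E\in\Dqc(X)$ has $\Hom(G,E[n])\neq 0$ for some $n$.
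A strictly full triangulated subcategory is \textbf{thick} if it is closed under summands, and \textbf{localizing} if it is closed under coproducts.

\begin{enumerate}[label=(F\arabic*),series=facts]
\item\label{F:gen} The compact objects of $\Dqc(X)$ are the perfect complexes, and a perfect generator exists \cite[Theorem 3.1.1]{BV03}.
For any perfect generator, the smallest thick (resp.\ localizing) subcategory containing it is $\Perf(X)$ (resp.\ $\Dqc(X)$) \cite[Tags 09SR and 09SN]{Stacks}.

\item\label{F:pull} Pullback along an affine morphism or an open immersion preserves perfect generators.
This follows by adjunction, since the pushforward kills no nonzero object \cite[Tag 0BQT]{Stacks}.
\end{enumerate}

\subsection{Schemes}

We use three more general facts.
The last two serve only to show that certain complexes lie in $\Db$.

\begin{enumerate}[label=(F\arabic*),resume=facts]
\item\label{F:push} On $\Dqc$, pushforward preserves coproducts and satisfies the projection formula.
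It also satisfies base change for a fiber product of two morphisms, one of which is flat \cite[3.9.3.3, 3.9.4, and 3.10.3]{Lip09}.

\item\label{F:bound} Let $E\in\Dqc(X)$ and $P\in\Perf(X)$.
If $E$ is bounded above (resp.\ below), then $\Hom(P,E[n])=0$ for $n\gg0$ (resp.\ $n\ll 0$).
The converse holds when $P$ is a perfect generator \cite[Tag 0GEI, \emph{Detecting Boundedness}]{Stacks}.

\item\label{F:approx} For $E\in\Db(X)$ and $m\in\mathbb{Z}$, there is a morphism $P\to E$ with $P$ perfect and cone in $\Dqc^{\leq m}(X)$ \cite[Theorem 4.1]{LN07}.
\end{enumerate}

\subsection{Integral transforms}

\begin{setup}\label{setup}
Fix proper flat morphisms $f_i\colon Y_i\to S$ for $i=1,2$, and put $Z=Y_1\times_S Y_2$.
Fix $K\in\Db(Z)$ relatively perfect over both $Y_i$, with integral transform $\Phi$.
A morphism $t\colon T\to S$ gives fibered squares
\[
\begin{tikzcd}
Z_T \arrow[r,"q_i"] \arrow[d,"t'"'] & Y_{i,T} \arrow[r] \arrow[d,"t_i"] & T \arrow[d,"t"] \\
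Z \arrow[r,"p_i"'] & Y_i \arrow[r,"f_i"'] & S
\end{tikzcd}
\]
whose horizontal arrows are proper and flat.
The integral transform with kernel $K_T:=t'^\ast K$ is $\Phi_T$.
If $T=\Spec(k)$ for a field $k$, we use the subscript $k$ in place of $T$.
\end{setup}

The following standard isomorphisms are also \cite[Lemmas 2.11 and 6.1]{GLMP25}.
Only their existence will matter.

\begin{lemma}\label{lem:isos}
In Setup \ref{setup}, there are natural isomorphisms
\[
t_2^\ast\circ\Phi\cong\Phi_T\circ t_1^\ast
\qquad\text{and}\qquad
\Phi\circ t_{1\ast}\cong t_{2\ast}\circ\Phi_T.
\]
\end{lemma}

\begin{proof}
For $E\in\Dqc(Y_1)$ and $B\in\Dqc(Y_{1,T})$, \ref{F:push} gives
\begin{align*}
t_2^\ast\Phi(E)&\cong q_{2\ast}t'^\ast(K\otimes p_1^\ast E)\cong q_{2\ast}(K_T\otimes q_1^\ast t_1^\ast E)=\Phi_T(t_1^\ast E),\\
\Phi(t_{1\ast}B)&\cong p_{2\ast}(K\otimes t'_\ast q_1^\ast B)\cong p_{2\ast}t'_\ast(K_T\otimes q_1^\ast B)\cong t_{2\ast}\Phi_T(B).\qedhere
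\end{align*}
\end{proof}

\section{Relative perfectness}\label{sec:relative}

\subsection{Base change}

We first check that Setup \ref{setup} is stable under base change, so that anything proved for $\Phi$ applies to $\Phi_T$.
For affine $t$, this is the argument of \cite[Lemma 3.4]{GLMP25}.

\begin{lemma}\label{lem:base_change}
In Setup \ref{setup}, $K_T$ lies in $\Db(Z_T)$ and is relatively perfect over both $Y_{i,T}$.
\end{lemma}

\begin{proof}
We claim that $q_{i\ast}(K_T\otimes P)$ is perfect for all $P\in\Perf(Z_T)$.
This can be checked locally on $T$, so we may assume that $T$ is affine and maps into an affine open of $S$.
Let $G$ be a perfect generator on $Z$.
By \ref{F:pull}, $t'^\ast G$ is a perfect generator on $Z_T$.
The claim holds for it, because
\[
q_{i\ast}(K_T\otimes t'^\ast G)\cong t_i^\ast p_{i\ast}(K\otimes G).
\]
The objects for which the claim holds form a thick subcategory, so it follows from \ref{F:gen}.

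Now let $T$ be arbitrary and let $P$ be a perfect generator on $Z_T$.
By the claim,
\[
\Hom(P,K_T[n])\cong H^n(Y_{1,T},q_{1\ast}(K_T\otimes P^\vee))
\]
vanishes for $|n|\gg0$.
Hence, $K_T$ is bounded by \ref{F:bound}.
Its cohomology is coherent because pullback preserves pseudocoherence.
\end{proof}

\subsection{Adjoints on perfect complexes}

We isolate what relative perfectness says about the functor.
Partially defined adjoints of this kind appear in \cite[\S 3]{Bal09}.

\begin{definition}
An exact functor $F\colon\Dqc(X)\to\Dqc(X')$ is \textbf{biperfect} if it preserves coproducts and perfect complexes, and for each $Q\in\Perf(X')$ there are $L(Q)\in\Perf(X)$ and an isomorphism
\[
\Hom(L(Q),-)\cong\Hom(Q,F(-))
\]
of functors on $\Dqc(X)$.
\end{definition}

Every exact equivalence is biperfect, since it and its quasi-inverse preserve compact objects.

\begin{lemma}\label{lem:biperfect}
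In Setup \ref{setup}, $\Phi$ is biperfect.
\end{lemma}

\begin{proof}
It preserves coproducts by \ref{F:push}, and perfect complexes because $K$ is relatively perfect over $Y_2$.
Let $Q\in\Perf(Y_2)$.
Then $M:=p_{1\ast}(K\otimes p_2^\ast Q^\vee)$ is perfect because $K$ is relatively perfect over $Y_1$.
Adjunction and the projection formula give
\[
\Hom(Q,\Phi E)\cong H^0(Z,K\otimes p_2^\ast Q^\vee\otimes p_1^\ast E)\cong H^0(Y_1,M\otimes E)\cong\Hom(M^\vee,E),
\]
naturally in $E$.
Take $L(Q)=M^\vee$.
\end{proof}

The next lemma is known for integral transforms \cite[Propositions 3.2 and 3.6]{DLM25} and for equivalences \cite{CNS24}.
One argument covers both.

\begin{lemma}\label{lem:coherent}
A biperfect functor $F\colon\Dqc(X)\to\Dqc(X')$ sends $\Db(X)$ into $\Db(X')$.
\end{lemma}

\begin{proof}
Let $Q$ be a perfect generator on $X'$.
Since $\Hom(Q,FE[n])\cong\Hom(L(Q),E[n])$, \ref{F:bound} shows that $F$ preserves boundedness above and boundedness below.
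Moreover, $F(\Dqc^{\leq0})\subseteq\Dqc^{\leq c}$ for some $c$.
Otherwise, there would be $E_n\in\Dqc^{\leq 0}$ with $FE_n\notin\Dqc^{\leq n}$ for every $n\geq0$, and $F(\bigoplus_n E_n)\cong\bigoplus_n FE_n$ would not be bounded above.

Let $E\in\Db(X)$ and $j\in\mathbb{Z}$.
By \ref{F:approx}, choose $P\to E$ with $P$ perfect and cone in $\Dqc^{\leq j-c-2}$.
The cone of $FP\to FE$ lies in $\Dqc^{\leq j-2}$, so $\mathcal{H}^j(FE)\cong\mathcal{H}^j(FP)$.
This sheaf is coherent because $FP$ is perfect.
\end{proof}

\section{Test classes}

This section is a one-sided version of Bridgeland's spanning class argument \cite[\S 2]{Bri99}.

\begin{definition}
A \textbf{test class} on $X$ is a class $\Omega$ of objects of $\Dqc(X)$, closed under shifts, such that each nonzero perfect complex has a nonzero morphism to some object of $\Omega$.
\end{definition}

For example, $\Perf(X)$ and $\Db(X)$ are test classes, as identity morphisms show.
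If $u$ is a morphism of perfect complexes and $\Hom(u,E)$ is bijective for all $E$ in a test class, then $u$ is invertible.
Indeed, by the long exact sequence, the cone of $u$ has no nonzero morphism to any such $E$.

\begin{proposition}\label{prop:test}
Let $F\colon\Dqc(X)\to\Dqc(X')$ be biperfect.
\begin{enumerate}
\item\label{test1} Let $G$ be a perfect generator and $\Omega$ a test class on $X$.
If $F_{G,E}$ is bijective for all $E\in\Omega$, then $F$ is fully faithful.
\item\label{test2} If $F$ is fully faithful and its essential image contains either a perfect generator or a test class, then $F$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with \eqref{test1}.
By the Yoneda lemma, the natural transformation
\[
\Hom(G,-)\xrightarrow{F_{G,-}}\Hom(FG,F(-))\cong\Hom(L(FG),-)
\]
is $\Hom(e,-)$ for a morphism $e\colon L(FG)\to G$ of perfect complexes.
It is bijective on $\Omega$, so $e$ is invertible.
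Thus, $F_{G,E}$ is bijective for all $E\in\Dqc(X)$.
As $F$ is exact and preserves coproducts, the objects $A$ such that $F_{A,E}$ is bijective for all $E$ form a localizing subcategory.
It contains $G$, so it is $\Dqc(X)$ by \ref{F:gen}.

For \eqref{test2}, the essential image of $F$ is localizing, so the first case follows from \ref{F:gen}.
In the second case, let $Q$ be a perfect generator on $X'$.
Let $u\colon Q\to F(L(Q))$ correspond to the identity of $L(Q)$.
By naturality, the bijection $\Hom(L(Q),E)\cong\Hom(Q,FE)$ is the composite
\[
\Hom(L(Q),E)\xrightarrow{F_{L(Q),E}}\Hom(F(L(Q)),FE)\xrightarrow{\Hom(u,FE)}\Hom(Q,FE).
\]
Hence, $\Hom(u,-)$ is bijective on the essential image of $F$, and in particular on a test class.
Since $u$ is a morphism of perfect complexes, it is invertible.
So $Q$ lies in the essential image, and the first case applies.
\end{proof}

For integral transforms, the next statement is part of \cite[Lemma 6.7]{GLMP25}.

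\begin{corollary}\label{cor:big_small}
A biperfect functor is fully faithful (resp.\ an equivalence) on $\Db$ if, and only if, it is so on $\Dqc$.
\end{corollary}

\begin{proof}
To pass from $\Db$ to $\Dqc$, apply Proposition \ref{prop:test} with $\Db$ as the test class on both schemes.
Conversely, full faithfulness passes to full subcategories.
An exact equivalence on $\Dqc$ restricts to an equivalence on $\Db$ by Lemma \ref{lem:coherent}, applied to it and to its quasi-inverse.
\end{proof}

\section{Full faithfulness \& equivalences}

Throughout this section, we are in Setup \ref{setup}.
By Lemmas \ref{lem:base_change} and \ref{lem:biperfect}, $\Phi$ and every $\Phi_T$ are biperfect.
By Corollary \ref{cor:big_small}, we may therefore read `fully faithful' and `equivalence' on $\Dqc$, and we do so in all proofs.

\begin{lemma}[Counting dimensions]\label{lem:count}
Let $t\colon\Spec(k)\to S$ be a morphism with $k$ a field.
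For $P\in\Perf(Y_1)$ and $B\in\Perf(Y_{1,k})$, consider the maps
\begin{align*}
a\colon \Hom(P,t_{1\ast}B)&\to\Hom(\Phi P,\Phi t_{1\ast}B),\\
b\colon \Hom(t_1^\ast P,B)&\to\Hom(\Phi_k t_1^\ast P,\Phi_k B)
\end{align*}
induced by $\Phi$ and $\Phi_k$.
\begin{enumerate}
\item\label{count1} If $\Phi_k$ is fully faithful, then $a$ is bijective.
\item\label{count2} If $\Phi$ is fully faithful, then $b$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The sources of $a$ and $b$ are isomorphic by adjunction.
So are the targets, by Lemma \ref{lem:isos}:
\begin{align*}
\Hom(\Phi P,\Phi t_{1\ast}B)&\cong\Hom(\Phi P,t_{2\ast}\Phi_kB)\\
&\cong\Hom(t_2^\ast\Phi P,\Phi_kB)\cong\Hom(\Phi_kt_1^\ast P,\Phi_kB).
\end{align*}
All four groups are additive functors of $B$, so the action of $k$ on $B$ makes them $k$-vector spaces.
The maps $a$, $b$, and the isomorphisms above are natural in $B$, and hence $k$-linear.
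The space $\Hom(t_1^\ast P,B)\cong H^0(Y_{1,k},t_1^\ast P^\vee\otimes B)$ is finite-dimensional because $Y_{1,k}$ is proper over $k$.
In each case of the lemma, one of $a$ and $b$ is bijective by hypothesis.
Therefore, all four spaces have the same finite dimension, and it suffices to show that the other map is injective.

For \eqref{count1}, let $\phi\colon P\to t_{1\ast}B$ satisfy $\Phi(\phi)=0$.
Since $\Phi_kt_1^\ast\cong t_2^\ast\Phi$, we have $\Phi_k(t_1^\ast\phi)=0$.
As $\Phi_k$ is faithful on $\Dqc$, we get $t_1^\ast\phi=0$.
The adjunct of $\phi$ is the composite
\[
t_1^\ast P\xrightarrow{t_1^\ast\phi}t_1^\ast t_{1\ast}B\to B.
\]
It vanishes, so $\phi=0$.

For \eqref{count2}, let $\psi\colon t_1^\ast P\to B$ satisfy $\Phi_k(\psi)=0$.
Since $\Phi t_{1\ast}\cong t_{2\ast}\Phi_k$, we have $\Phi(t_{1\ast}\psi)=0$.
As $\Phi$ is faithful on $\Dqc$, we get $t_{1\ast}\psi=0$.
The adjunct of $\psi$ is the composite
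\[
P\to t_{1\ast}t_1^\ast P\xrightarrow{t_{1\ast}\psi}t_{1\ast}B.
\]
It vanishes, so $\psi=0$.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
Suppose that each closed point of $S$ is the image of some $t\colon\Spec(k)\to S$, with $k$ a field, for which $\Phi_k$ is fully faithful (resp.\ an equivalence).
Then $\Phi$ is fully faithful (resp.\ an equivalence).
\end{proposition}

\begin{proof}
Let $\Omega_i$ consist of the objects isomorphic to some $t_{i\ast}B$, where $t$ is as in the statement and $B\in\Perf(Y_{i,k})$.
We check that $\Omega_i$ is a test class on $Y_i$.
Let $C\in\Perf(Y_i)$ be nonzero.
Its support is closed and nonempty, so it contains a closed point $y$.
By Nakayama's lemma, applied to the top cohomology of the stalk $C_y$, the pullback of $C$ to $\kappa(y)$ is nonzero.
As $f_i$ is proper, $f_i(y)$ is closed, and so it is the image of one of the given $t$.
Choose $y'\in Y_{i,k}$ over $y$.
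The pullback of $C$ to the extension field $\kappa(y')$ is still nonzero, and hence $t_i^\ast C\neq0$.
Thus,
\[
\Hom(C,t_{i\ast}t_i^\ast C)\cong\Hom(t_i^\ast C,t_i^\ast C)\neq0,
\]
and $t_{i\ast}t_i^\ast C\in\Omega_i$, as required.

Let $G$ be a perfect generator on $Y_1$.
By Lemma \ref{lem:count}\eqref{count1}, $\Phi_{G,E}$ is bijective for all $E\in\Omega_1$.
So $\Phi$ is fully faithful by Proposition \ref{prop:test}\eqref{test1}.
If the $\Phi_k$ are equivalences, then $\Phi t_{1\ast}\cong t_{2\ast}\Phi_k$ shows that the essential image of $\Phi$ contains $\Omega_2$.
So $\Phi$ is an equivalence by Proposition \ref{prop:test}\eqref{test2}.
\end{proof}

\begin{proposition}[Ascent]\label{prop:ascent}
If $\Phi$ is fully faithful (resp.\ an equivalence), then so is $\Phi_k$ for every $t\colon\Spec(k)\to S$ with $k$ a field.
\end{proposition}

\begin{proof}
Let $G_i$ be a perfect generator on $Y_i$.
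The morphism $t$ is affine, since every open subscheme of $\Spec(k)$ is affine.
Hence, $t_i^\ast G_i$ is a perfect generator on $Y_{i,k}$ by \ref{F:pull}.
By Lemma \ref{lem:count}\eqref{count2}, we may apply Proposition \ref{prop:test}\eqref{test1} to $\Phi_k$ with the generator $t_1^\ast G_1$ and the test class $\Perf(Y_{1,k})$.
So $\Phi_k$ is fully faithful.
If $\Phi$ is an equivalence, then $\Phi_kt_1^\ast\cong t_2^\ast\Phi$ shows that the essential image of $\Phi_k$ contains $t_2^\ast G_2$.
So $\Phi_k$ is an equivalence by Proposition \ref{prop:test}\eqref{test2}.
\end{proof}

\begin{theorem}\label{thm:fiberwise}
In Setup \ref{setup}, let $\mathcal{P}$ be either of the properties `fully faithful on $\Db$' and `an equivalence on $\Db$'.
The following conditions are equivalent:
\begin{enumerate}
\item\label{main1} $\Phi$ has $\mathcal{P}$
\item\label{main2} $\Phi_T$ has $\mathcal{P}$ for all $T\to S$ with $T$ Noetherian
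\item\label{main3} $\Phi_k$ has $\mathcal{P}$ for all $\Spec(k)\to S$ with $k$ a field
\item\label{main4} $\Phi_{\kappa(s)}$ has $\mathcal{P}$ for all closed points $s\in S$
\item\label{main5} $\Phi_T$ has $\mathcal{P}$ for some surjective $T\to S$ with $T$ Noetherian.
\end{enumerate}
They remain equivalent if $T\to S$ is required to be affine in \eqref{main2} and \eqref{main5}.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ascent} gives $\eqref{main1}\Rightarrow\eqref{main3}$, the implication $\eqref{main3}\Rightarrow\eqref{main4}$ is trivial, and Proposition \ref{prop:descent} gives $\eqref{main4}\Rightarrow\eqref{main1}$.

By Lemma \ref{lem:base_change}, both propositions also apply to $\Phi_T$ over the base $T$.
The fiber of $\Phi_T$ at $x\in T$ is isomorphic to the base change $\Phi_{\kappa(x)}$ of $\Phi$ along $\Spec(\kappa(x))\to T\to S$, because their kernels are isomorphic.
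Hence, descent over $T$ gives $\eqref{main3}\Rightarrow\eqref{main2}$.
The choice $T=S$ gives $\eqref{main2}\Rightarrow\eqref{main5}$.
If \eqref{main5} holds, then ascent over $T$ shows that $\Phi_{\kappa(x)}$ has $\mathcal{P}$ for all $x\in T$.
These points cover $S$, so descent over $S$ gives \eqref{main1}.

Finally, \eqref{main2} implies its affine version.
Taking $T=S$, that implies the affine version of \eqref{main5}, which in turn implies \eqref{main5}.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.12]{GLMP25}}]\label{cor:fields}
In Setup \ref{setup}, suppose $S=\Spec(k)$ for a field $k$, and let $\ell/k$ be any field extension.
Then $\Phi$ is fully faithful (resp.\ an equivalence) on $\Db$ exactly when $\Phi_\ell$ is.
\end{corollary}

\begin{proof}
The morphism $\Spec(\ell)\to\Spec(k)$ is surjective, so this follows from conditions \eqref{main1}, \eqref{main3}, and \eqref{main5} of Theorem \ref{thm:fiberwise}.
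\end{proof}

\begin{thebibliography}{GLMP25}

\bibitem[Bal09]{Bal09}
M.~R. Ballard, \emph{Equivalences of derived categories of sheaves on quasi-projective schemes}, arXiv:0905.3148.

\bibitem[BS20]{BS20}
D.~Bergh and O.~M. Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020).

\bibitem[BV03]{BV03}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Bri99]{Bri99}
T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[CNS24]{CNS24}
A.~Canonaco, A.~Neeman, and P.~Stellari, \emph{The passage among the subcategories of weakly approximable triangulated categories}, with an appendix by C.~Haesemeyer, preprint, 2024.

\bibitem[CO26]{CO26}
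R.~Cheng and N.~Olander, \emph{Derived categories of quadric bundles and moduli stacks of spinor sheaves}, arXiv:2602.20263.

\bibitem[DLM25]{DLM25}
U.~Dutta, P.~Lank, and K.~Manali Rahul, \emph{Integral transforms on singularity categories for Noetherian schemes}, arXiv:2501.13834.

\bibitem[GL26]{GL26}
E.~Guisado Villalgordo and P.~Lank, \emph{Relative Fourier--Mukai theory for algebraic spaces}, arXiv:2609.01298.

\bibitem[GLMP25]{GLMP25}
E.~Guisado Villalgordo, P.~Lank, K.~Manali Rahul, and N.~Pavic, \emph{Fiberwise criteria for Fourier--Mukai equivalences}, arXiv:2512.16503.

\bibitem[HP24]{HP24}
J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks}, preprint, 2024.

\bibitem[HLS09]{HLS09}
D.~Hern\'andez Ruip\'erez, A.~C. L\'opez Mart\'in, and F.~Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. \textbf{11} (2009), 597--625.

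\bibitem[Kru26]{Kru26}
A.~Krug, \emph{Embeddings of derived categories of moduli spaces into symmetric powers}, arXiv:2610.10708.

\bibitem[Lip09]{Lip09}
J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, in Foundations of Grothendieck duality for diagrams of schemes, Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[LN07]{LN07}
J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Orl02]{Orl02}
D.~O. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002), 569--594.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
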